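\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\mm}{\mathfrak{m}}

\title{Gonalities of curves on very general surfaces in $\PP^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the degrees of rational functions on the curves contained in a very
general surface $S\subset\PP^3$ of degree $d\geq32$. The curves may have
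arbitrary singularities and are not assumed to move. Write $n=kd-c$ with
$0\leq c<d$. We show that some curve on $S$ carries a rational function of
degree $n$ if and only if $n\geq d-2$ and $c\leq k^2+3$. For $n\neq3d-10$, we
show that some curve on $S$ has gonality $n$ if and only if $n\geq d-2$ and
$c\leq\binom{k+2}{2}$. Whether $3d-10$ is a gonality is left undecided.
In particular, we find the largest missing gonality exactly; it is asymptotic
to $\sqrt2\,d^{3/2}$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The gonality of a curve is the least degree of a nonconstant rational function
on it. The degrees of all rational functions form the L\"uroth semigroup of the
curve. For a smooth plane curve of degree $d$, Max Noether's theorem says that
the gonality is $d-1$. Greco--Raciti and Coppens showed that the positive
elements of the L\"uroth semigroup of such a curve are the integers $kd-c$ with
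$k\geq1$, $0\leq c<d$ and $c\leq k^2$ \cite{GR,Cop}. The gonality has also been
computed for plane curves with few nodes \cite{CK}, for smooth complete
intersections in $\PP^3$ \cite{Bas}, and for general arithmetically
Cohen--Macaulay space curves \cite{HS}.

A very general surface $S\subset\PP^3$ of degree $d\geq5$ contains only complete
intersection curves, but these can be very singular, and their birational
invariants are not determined by their degrees. The variational method of
Clemens, Ein, Xu and Voisin bounds their geometric genera from below
\cite{Cle,Ein,Xu,Voi}. Chiantini--Lopez obtained such bounds from focal loci
\cite{CL}. Ciliberto--Flamini--Zaidenberg considered the set of all geometric
genera of curves on $S$. They proved that it has finitely many gaps and
computed the first interval of gaps beyond Xu's bound \cite{CFZ}.

The study of rational functions on these curves goes back to Lopez--Pirola
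\cite{LP}. They used the Cayley--Bacharach condition to show that the least
gonality of a covering family of curves on $S$ is $d-2$, and they found gaps
among the small degrees of linear series on moving curves. Picoco extended their
range of degrees \cite{Pic}. The Cayley--Bacharach condition also underlies the
work on the degree of irrationality and the covering gonality of hypersurfaces
in \cite{BCD,BDELU,BCFS,LSU}. In particular, every curve on $S$ has gonality at
least $d-3$ by \cite[Proposition 3.8]{BDELU}.

These results concern the smallest degrees. The purpose of this paper is to
find all the degrees and all the gonalities that occur on $S$.

\subsection*{Main results}
We work over $\CC$. A \emph{curve on $S$} is an integral curve, and its genus
and gonality are those of its normalization. Every positive integer has a
unique expression
\begin{equation}\label{eq:nkc}
n=kd-c,\qquad k\geq1,\quad 0\leq c<d.
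\end{equation}
Our first result describes the union of the L\"uroth semigroups of all the
curves on $S$.

\begin{theorem}[Theorem \ref{thm:degrees}]\label{thm:intro-degrees}
Let $S\subset\PP^3$ be a very general surface of degree $d\geq32$. Some curve
on $S$ carries a rational function of degree $n$ if and only if $n\geq d-2$ and
$c\leq k^2+3$.
\end{theorem}

The set of gonalities is smaller. The reason is that a curve with a function
of degree $kd-c$ must be a plane section once $c>\binom{k+2}2$ (Proposition
\ref{prop:necessary}).

\begin{theorem}[Theorem \ref{thm:gonalities}]\label{thm:intro-gonalities}
Let $S\subset\PP^3$ be a very general surface of degree $d\geq32$, and let
$n\neq3d-10$. Some curve on $S$ has gonality $n$ if and only if $n\geq d-2$ and
$c\leq\binom{k+2}{2}$.
\end{theorem}

We have not been able to decide whether the one remaining integer $3d-10$ is a
gonality; see Remark \ref{rem:open}. This does not affect the following
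consequence.

\begin{corollary}[Corollary \ref{cor:gaps}]
The largest integer that is not the gonality of a curve on $S$ is
$\sqrt2\,d^{3/2}+O(d)$, and the number of such positive integers is
$\frac{2\sqrt2}{3}d^{3/2}+O(d)$.
\end{corollary}

The fibers of a function of small degree are cut out on $S$ by a one-parameter
family of space curves, whose other intersections with $S$ are fixed points.
The main step is a sharp bound for the total intersection multiplicity at these
points (Theorem \ref{thm:contact}). For nonplanar curves we obtain it by
deforming $S$ and applying Clifford's theorem to a quotient of the normal
bundle. For plane curves in moving planes we count parameters for three members
of the family at once. The gonalities with $c=\binom{k+2}2$ come from special
positions on $S$: from points where a quadric hyperosculates if $k=2$, and from
lines along which $k$ of the $d$ sheets of $S$ satisfy the Reiss relation if
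$k\geq4$.

\subsection*{Relation with previous results}
The closest results are \cite[Theorem 1.5]{LP} and its extension in \cite{Pic}.
They apply to an integral curve $C$ on any smooth surface of degree $d\geq5$,
provided that $\OO_C(C)$ is base point free. They show that a base point free
special pencil of degree $n\leq5d-31$ satisfies $k(d-k-1)\leq n\leq kd$ for some
$k\leq4$. We assume that the surface is very general. In return, our theorems
cover all curves and all degrees, and their conditions are sufficient as well
as necessary.

Our reduction to families of space curves follows the strategy of
\cite{LP,BDELU,LSU}. It uses the fact that a small Cayley--Bacharach set lies on
a curve of small degree. This is proved in \cite{Pic} for curves of degree at
most four, and in \cite{Ban} when the degree of the forms is sufficiently
large. We need an explicit range, which we deduce from the planar theorem of
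\cite{LP} by a variant of the cone argument of \cite{Ban}. The
Cayley--Bacharach condition alone only bounds $c$ by $k^2+2k$. The sharp
bounds, and the difference between the two theorems, come from Section
\ref{sec:contact}.

\subsection*{Organization of the paper}
In Section \ref{sec:prelim} we collect the facts needed about very general
surfaces and Cayley--Bacharach sets, and we attach an osculating family to a
function of small degree. The contact of an osculating family is bounded in
Section \ref{sec:contact}. Section \ref{sec:main} contains the constructions,
the proofs of the two theorems and the count of the gaps.

\subsection*{AI disclosure}
This paper was written by an AI system. The proofs use no computer
calculations.

\section{Very general surfaces, Cayley--Bacharach sets and osculating
families}\label{sec:prelim}

Throughout the paper $d\geq32$, $V=H^0(\PP^3,\OO(d))$, and $S=\{F=0\}$ is very
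general. In particular, we assume that the coefficients of $F$ are
algebraically independent over $\QQ$. By the Noether--Lefschetz theorem, we also
assume that every curve on $S$ is cut out by a surface. Thus $S$ contains no
curve of degree less than $d$, and $S\cap T$ is integral for every integral
surface $T$ of degree less than $d$. We put
$$
N_k=\dim|\OO_{\PP^2}(k)|=\frac{k(k+3)}2=\binom{k+2}2-1 .
$$

\subsection{Deformations and parameter counts}
We use the generality of $F$ in the following standard form.

\begin{lemma}\label{lem:spread}
Let $M\to V$ be a morphism of varieties defined over $\overline\QQ$, and let
$x\in M(\CC)$ lie over $F$. Let $J\subset M$ be the smallest closed subvariety
that is defined over $\overline\QQ$ and contains $x$.
\begin{enumerate}
\item The variety $J$ is irreducible, and $J\to V$ is smooth at $x$. Every
constructible property of $x$ that is defined over $\overline\QQ$ holds at a
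general point of $J$.
\item If $x$ is a very general point of an irreducible $j$-dimensional
subvariety of the fiber over $F$, then $\dim J\geq\dim V+j$.
\end{enumerate}
\end{lemma}

\begin{proof}
The points $x$ and $F$ lie on no proper subvarieties of $J$ and $V$ defined over
$\overline\QQ$. So (1) follows from generic smoothness. Only countably many
subvarieties of $M$ are defined over $\overline\QQ$. Hence in (2) the whole
$j$-dimensional subvariety lies in $J$.
\end{proof}

The next lemma is the basic output of the variational method. We include the
short proof.

\begin{lemma}[{cf. \cite{Cle,Ein,Xu,Voi}}]\label{lem:canonical}
If $D$ is a smooth projective curve and $\varphi:D\to S$ is nonconstant, then
$\omega_D\otimes\varphi^*\OO(5-d)$ has a nonzero section.
\end{lemma}

\begin{proof}
Differentials pull back, so we may assume that $\varphi$ is birational onto its
image. Let $\NN$ be $\varphi^*T_{\PP^3}/T_D$ modulo torsion. The kernel $\NN_S$
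of $dF:\NN\to\varphi^*\OO(d)$ is a subsheaf of
$\omega_D\otimes\varphi^*\OO(4-d)$. Suppose that $H^0(\NN_S(1))=0$, and hence also
$H^0(\NN_S)=0$.

By Lemma \ref{lem:spread}(1), the map $\varphi$ deforms with $F$. This gives
sections $\nu_G\in H^0(\NN)$, linear in $G\in V$, with $dF(\nu_G)=-\varphi^*G$.
For linear forms $\ell,\ell'$ and a form $G'$ of degree $d-1$, the section
$\ell\nu_{\ell'G'}-\ell'\nu_{\ell G'}$ lies in $H^0(\NN_S(1))=0$. In general
coordinates, $\nu_G/G$ is therefore the same for all monomials $G$. So all the
$\nu_G$ lie in one subsheaf of rank one. For a linear vector field $\xi$ we
have $\xi+\nu_{\xi(F)}\in H^0(\NN_S)=0$. But these vector fields generate the
rank two bundle $\NN$, a contradiction.
\end{proof}

Let $A$ be an integral curve of arithmetic genus $p_a$ and geometric genus $g$,
and put $\delta=p_a-g$. Two Cartier divisors on $A$ with the same pullback to the
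normalization differ by an element of
$\bigoplus_p\widetilde\OO_{A,p}^*/\OO_{A,p}^*$. Hence the effective Cartier
divisors of given degree and support depend on at most $\delta$ parameters. They
are finite in number if the support consists of smooth points. A finite scheme
is \emph{curvilinear} if it is locally contained in a smooth curve.

\begin{lemma}\label{lem:plane-count}
Fix $a$, $c$, and a curvilinear scheme $\eta\subset\PP^2$ of length $s<3a$.
Consider the pairs $(A,Z)$, where $A\supset\eta$ is an integral plane curve of
degree $a$, and $Z$ is an effective Cartier divisor of degree $c$ on $A$ with
the same support as $\eta$. They depend on at most $N_a-s$ parameters.
\end{lemma}

\begin{proof}
Let $X$ be obtained from $\PP^2$ by blowing up the $s$ proper or infinitely near
points determined by $\eta$, and let $\mu_1,\dots,\mu_s$ be the multiplicities
of $A$ at these points. Consider a point at which $\eta$ has length $l$. Either
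the corresponding $l$ multiplicities are all positive, or their sum is the local
intersection number of $A$ with a smooth arc containing $\eta$. In both cases
their sum is at least $l$. Thus $\sum\mu_i\geq s$.

A family of integral curves of geometric genus $g$ on $X$ has dimension at most
$h^0(\omega_{\widetilde A}\otimes\omega_X^{-1})$, where $\widetilde A$ is the
normalization of a general member \cite{AC}. Here this line bundle has degree at
most $2g-2+3a-s$. Since $3a-s>0$, it has at most $g-1+3a-s$ sections. Adding
$\delta$ parameters for $Z$ gives $p_a-1+3a-s=N_a-s$.
\end{proof}

\subsection{Cayley--Bacharach sets}
A nonempty finite set $\Gamma$ in projective space is $CB(m)$ if every form of
degree $m$ that vanishes at all but one of its points vanishes on $\Gamma$. Such
a set has at least $m+2$ points. Its image under a general projection to
$\PP^2$ is again $CB(m)$.

\begin{lemma}[{\cite[Lemma 2.5]{LP}}]\label{lem:LP}
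Let $h\geq1$. If $\Gamma\subset\PP^2$ is $CB(m)$ and $|\Gamma|<(h+1)(m-h+2)$,
then $\Gamma$ lies on a curve of degree $h$.
\end{lemma}

\begin{lemma}\label{lem:CB-space}
Let $\Gamma\subset\PP^3$ be $CB(m)$. Assume that $h\geq1$, $m\geq4h-3$ and
$|\Gamma|<(h+1)(m-h+2)$. Then the base locus $X$ of the surfaces of degree $h$
through $\Gamma$ has dimension one. The union $X_1$ of its one-dimensional
components contains $\Gamma$ and has degree at most $h$.
\end{lemma}

\begin{proof}
Let $O$ be a general point. By Lemma \ref{lem:LP}, some cone of degree $h$ with
vertex $O$ contains $\Gamma$, and hence $X$. A surface contained in $X$ would
pass through $O$, so $\dim X\leq1$. The projection from $O$ is birational on
$X_1$, so $\deg X_1\leq h$.

Suppose that $\Gamma_0=\Gamma\setminus X_1$ is nonempty. The cone over $X_1$ with
vertex $O$ is disjoint from $\Gamma_0$. Deleting its components from the first
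cone, we get a surface of degree at most $h$ that contains $\Gamma_0$ and no
component of $X_1$. So the surfaces of degree $h$ through $\Gamma_0$ have finite
base locus, and $\Gamma_0$ lies in a finite complete intersection of type
$(h,h,h)$. Therefore some form of degree $3h-3$ vanishes at all points of
$\Gamma_0$ except exactly one. Its product with the equation of the cone over
$X_1$ has degree at most $4h-3$, which contradicts $CB(m)$.
\end{proof}

\begin{lemma}\label{lem:CB-component}
Let $\Gamma$ be a $CB(m)$ set in the smooth locus of a reduced curve
$X\subset\PP^3$ of degree $h\leq m$. If a component $A$ of degree $a$ meets
$\Gamma$, then $|\Gamma\cap A|\geq a(m-h+3)$.
\end{lemma}

\begin{proof}
After a general projection we may assume that $X\subset\PP^2$. Multiplying by
the equation of the other components shows that $\Gamma\cap A$ is $CB(m-h+a)$.
Thus $H^1(A,\OO_A(m-h+a)(-\Gamma\cap A))\neq0$, and so
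$a(m-h+a)-|\Gamma\cap A|\leq\deg\omega_A=a(a-3)$.
\end{proof}

\subsection{Osculating families}

\begin{definition}
An \emph{osculating family} of degree $a$ consists of
\begin{enumerate}
\item an irreducible curve $B$ in the Hilbert scheme of $\PP^3$ whose general
member $A_b$ is an integral curve of degree $a$ not contained in $S$;
\item a finite, possibly empty, set $P\subset S$ contained in every $A_b$.
\end{enumerate}
Let $Z_b$ be the part of the scheme $A_b\cap S$ supported on $P$. It is a Cartier
divisor on $A_b$. Its length for general $b$ is the \emph{contact} of the family.
\end{definition}

If $N_k+1<d$, then
\begin{equation}\label{eq:range}
4k+6\leq d,\qquad (k+2)(k+7)<4d,\qquad \binom{k+1}2<d-3 .
\end{equation}
These inequalities follow from $d\geq32$ if $k\leq6$, and from
$d>\binom{k+2}2$ if $k\geq7$.

\begin{proposition}\label{prop:family}
Assume that $N_k+1<d$. Let $f$ be a nonconstant rational function of degree
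$n\leq kd-N_k-1$ on a curve $C\subset S$. Then there are an integer $e\geq1$ and
an osculating family of degree $a$ and contact $c_0$ such that
$$
n=e(ad-c_0),\qquad ea\leq k+1,\qquad c_0\leq a(k+3)\leq a(d-a).
$$
A general member of the family passes through $ad-c_0$ distinct points of $C$
that vary with the member.
\end{proposition}

\begin{proof}
Let $K=\CC(t)$. The preceding lemmas on finite sets hold over the algebraic
closure $\overline K$. Call a Galois orbit in $S(\overline K)$ \emph{moving} if
it is not a point of $S(\CC)$. A moving orbit is the geometric generic fiber of a
function on a smooth projective curve $D$ with a nonconstant map to $S$. Multiply
the section of Lemma \ref{lem:canonical} by a form of degree $d-5$, divide by an
equation of this fiber, and apply the residue theorem. This gives a linear
relation, with all coefficients nonzero, among the values of the form on the
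orbit. So every moving orbit is $CB(d-5)$ and has at least $d-3$ points.

The generic fiber of $f$ is a moving orbit $\Gamma$ of size $n$. By
\eqref{eq:range}, we have $n<(k+2)(d-k-4)$ and $d-5\geq4(k+1)-3$. We apply Lemma
\ref{lem:CB-space} with $h=k+1$ and keep only the components that meet $\Gamma$.
This gives a reduced Galois invariant curve $X\supset\Gamma$ of degree at most
$k+1$. It has at most $\binom{k+1}2<d-3$ singular points, so every moving orbit
on $X$ lies in the smooth locus. In particular, the components of $X$ are
conjugate. Let $e$ be their number, and let $A$ be one of them, of degree $a$.
Since $a<d$, it is not contained in $S$.

Every moving orbit in $X\cap S$ meets $A$. By Lemma \ref{lem:CB-component}, it
does so in at least $a(d-k-3)>ad/2$ points. As $A\cdot S=ad$, the only such orbit
is $\Gamma$, and $A$ is transverse to $S$ at the $n/e$ points of $\Gamma\cap A$.
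The other points of $A\cap S$ form a set $P\subset S(\CC)$, of total multiplicity
$c_0=ad-n/e\leq a(k+3)$. The curve $A$ is not defined over $\CC$, because the
finite set $A\cap S$ is not. Hence $A$ is the generic member of an osculating
family with the stated properties.
\end{proof}

\section{Contact bounds for osculating families}\label{sec:contact}

Put $\beta(1)=\gamma(1)=2$, and
$$
\beta(a)=a^2+3,\qquad \gamma(a)=N_a+1\qquad(a\geq2).
$$
One checks directly that
\begin{equation}\label{eq:super}
N_a\leq\gamma(a)\leq\beta(a),\qquad e\beta(a)\leq\beta(ea),\qquad
e\gamma(a)\leq\gamma(ea)\quad(e\geq1).
\end{equation}
In this section we fix an osculating family of degree $a$ and contact
$c\leq a(d-a)$.

\subsection{The focal inequality}
Let $A$ be a general member, of genera $p_a$ and $g=p_a-\delta$, and let
$\varphi:\widetilde A\to\PP^3$ be its normalization. The family defines a section
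$\sigma$ of $\varphi^*T_{\PP^3}/T_{\widetilde A}$. It is not torsion, because the
curves sweep out a surface. So we have a nonzero map
$$
\theta:\varphi^*T_{\PP^3}\longrightarrow\omega_{\widetilde A}\otimes\varphi^*\OO(4),
\qquad v\longmapsto d\varphi\wedge\sigma\wedge v .
$$
Its image is a line bundle $Q=\omega_{\widetilde A}\otimes\varphi^*\OO(4)(-W)$,
where $W$ is the focal divisor of the family. Put $w=\deg W$. Since
$T_{\PP^3}(-1)$ is globally generated,
\begin{equation}\label{eq:degQ}
\deg Q=4a+2g-2-w\geq a .
\end{equation}

\begin{lemma}\label{lem:focal}
We have $c\leq w+\delta+h^0(Q)$.
\end{lemma}

\begin{proof}
Let $q_j$ be the points of $\widetilde A$ over $P$. Let $c_j$ be the order of
$\varphi^*F$ at $q_j$, so that $c=\sum c_j$, and let $w_j$ be the multiplicity of
$W$ at $q_j$. We compute in an affine chart, with a local coordinate $t$ at $q_j$.

Apply Lemma \ref{lem:spread}(1) to the space of maps from smooth pointed curves
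along which a form of degree $d$ vanishes to the orders $c_j$. For each $G\in V$
we get a first order deformation of $(\varphi,q_j)$ along $F+\varepsilon G$,
linear in $G$. Let $\nu_G\in H^0(\varphi^*T_{\PP^3}/T_{\widetilde A})$ be its
class. Extend $t$ so that it vanishes along the marked point, and write the
deformed map as $\varphi+\varepsilon v_G$. Then $v_G$ represents $\nu_G$ near
$q_j$, and
\begin{equation}\label{eq:first-order}
dF(v_G)+\varphi^*G\equiv0\pmod{t^{c_j}} .
\end{equation}
Along the osculating family, both $F$ and the point $\varphi(q_j)$ are fixed. In
the same way, $\sigma$ is therefore represented by a vector field $v_\sigma$ with
$v_\sigma(0)=0$ and $dF(v_\sigma)\equiv0\pmod{t^{c_j}}$.

Suppose that $\theta(\nu_G)=0$. Then $v_G=\lambda\varphi'+\mu v_\sigma$ with
$\lambda$ and $\mu$ meromorphic. We have
$$
v_G\wedge v_\sigma=\lambda\,\varphi'\wedge v_\sigma,\qquad
\varphi'\wedge v_G=\mu\,\varphi'\wedge v_\sigma,
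$$
and $\varphi'\wedge v_\sigma$ has order $w_j$. So $\lambda$ has order at least
$1-w_j$, and $\mu$ has order at least $-w_j$. As $dF(\varphi')$ has order $c_j-1$,
the function $dF(v_G)$ has order at least $c_j-w_j$. By \eqref{eq:first-order},
$\varphi^*G$ vanishes on the divisor $E=\sum_j\max(0,c_j-w_j)\,q_j$. It follows
that the restriction map $V\to H^0(\OO_E(d))$ has rank at most $h^0(Q)$.

On the other hand, $V$ surjects onto $H^0(\OO_A(d))$, since $d\geq a-2$
\cite{GLP}. This space has codimension at most $\delta$ in
$H^0(\varphi^*\OO(d))$. The latter surjects onto $H^0(\OO_E(d))$, since
$ad-\deg E\geq a^2>2g-2$. So the rank is at least $\deg E-\delta\geq c-w-\delta$.
\end{proof}

\subsection{Families of plane curves}

\begin{lemma}\label{lem:fixed-plane}
If $a=1$, then $c\leq2$. If all members of the family lie in one plane, then
$c\leq a^2+3$.
\end{lemma}

\begin{proof}
Let $a=1$ and $c\geq3$. Then $P$ is a single point $p$, and infinitely many lines
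have contact at least three with $S$ at $p$. So the tangent plane section at $p$
has multiplicity at least three. This imposes six conditions on $F$, while a
plane with a point on it has five parameters. It is therefore impossible.

If all members lie in one plane, then $Q$ is the pullback $\varphi^*\OO(1)$ of the
normal bundle of that plane. Thus $w=3a+2g-2$ and $h^0(Q)\leq3+\delta$. Lemma
\ref{lem:focal} gives $c\leq3a+2p_a+1=a^2+3$.
\end{proof}

\begin{proposition}\label{prop:moving-plane}
If $a\geq2$ and $A_b$ spans a plane $\Pi_b$ that varies with $b$, then
$c\leq N_a+1$.
\end{proposition}

\begin{proof}
We may assume that $P\neq\emptyset$. The intersection $L$ of the planes $\Pi_b$
contains $P$, and it is a point or a line. Take three very general members
$A_i\subset\Pi_i=\{\ell_i=0\}$, with divisors $Z_i$. The plane $\Pi_i$ is not
tangent to $S$ at a point of $P$, so $Z_i$ is curvilinear. Let
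$\eta_i\subset Z_i$ be the subscheme defined by $I_L^2$. The three schemes
$\eta_i$ have support $P$ and the same length $s\leq2a$.

For $j\neq i$, the form $\ell_j$ generates $I_L\OO_{Z_i}$. This is clear if $L$
is a line. If $L=\{p\}$, it holds because $\Pi_j$ does not contain the tangent
line of $S\cap\Pi_i$ at $p$; otherwise that line would lie in $L$. Also, forms of
degree $d-2$ surject onto $\OO_{Z_i}$, since $a(d-2)-c>a(a-3)$. Let
$V'=H^0(I_L^2(d))$. Using the multiples of $\ell_2\ell_3$, $\ell_1\ell_3$ and
$\ell_1\ell_2$, we see that the map
$V'\to\OO_{Z_1}\oplus\OO_{Z_2}\oplus\OO_{Z_3}$ has rank $3(c-s)$.

Let $J$ be the variety of Lemma \ref{lem:spread} for the data
$(F,L,P,\Pi_i,A_i,Z_i)$. Then $\dim J\geq\dim V+3$. We bound $\dim J$ by choosing
the data in three steps.
\begin{enumerate}
\item Choose $L$, the class of $F$ in $V/V'$, and the three planes. If $L$ is a
line, this takes at most $4+\dim V/V'+3$ parameters. If $L$ is a point, then $F$
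vanishes at it, and this takes at most $3+(\dim V/V'-1)+6$ parameters. These
choices determine the finite schemes defined in $\Pi_i$ by $F$ and $I_L^2$. As
they are curvilinear along $P$, only finitely many possibilities remain for $P$
and the $\eta_i$.
\item Choose the pairs $(A_i,Z_i)$. By Lemma \ref{lem:plane-count}, this takes at
most $3(N_a-s)$ parameters.
\item Choose $F$ in its class so that it vanishes on all the $Z_i$. This takes
at most $\dim V'-3(c-s)$ parameters.
\end{enumerate}
Therefore $3\leq8+3(N_a-c)$, which gives $c\leq N_a+1$.
\end{proof}

\subsection{Families of space curves}
Now suppose that $A$ is not contained in a plane. Castelnuovo's bound for
integral curves \cite[Chapter III]{Har} gives $p_a\leq(a-2)^2/4$.

\begin{lemma}\label{lem:space}
We have $c\leq N_a+1$, unless $(a,p_a,c)$ is $(3,0,11)$ or $(4,1,16)$.
\end{lemma}

\begin{proof}
If $Q$ is special, then $h^0(Q)\leq\frac12\deg Q+1$ by Clifford's theorem. By
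Lemma \ref{lem:focal} and \eqref{eq:degQ},
$$
c\leq\delta+4a+2g-1-\tfrac12\deg Q\leq2p_a+\tfrac72a-1
\leq\tfrac12(a-2)^2+\tfrac72a-1=N_a+1 .
$$
If $Q$ is nonspecial, then $h^0(Q)=4a+g-1-w$, and so $c\leq4a-1+p_a$. For $a=5$
this is at most $21=N_5+1$. For $a\geq6$ it is at most $a^2/4+3a\leq N_a+1$.
Since $N_3+1=10$ and $N_4+1=15$, only the two listed cases remain.
\end{proof}

To exclude these cases, we use that a finite scheme of length at most $d+1$
imposes independent conditions on $V$.

\begin{lemma}\label{lem:cubic}
The case $(a,p_a,c)=(3,0,11)$ does not occur.
\end{lemma}

\begin{proof}
Here $A$ is a twisted cubic, with normal bundle
$\NN_A\simeq\OO_{\PP^1}(5)^{\oplus2}$. Write $P=\{p_1,\dots,p_r\}$ and
$Z_b=\sum c_ip_i$. For general $b$ and $b'$, the scheme $\xi=Z_b\cap Z_{b'}$ has
constant length $e_i\geq1$ at $p_i$. Since $Z_b$ is curvilinear, $\xi$ does not
depend on $b'$, and by symmetry it does not depend on $b$. Put $\rho=\sum e_i$.
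The twisted cubics containing $\xi$ have tangent space $H^0(\NN_A(-\xi))$ at $A$,
and this is nonzero. Hence $\rho\leq5$, and these cubics form a smooth family of
dimension $12-2\rho$.

Take three very general members $A_1,A_2,A_3$. Near $p_i$, let $u_1$ and $u_2$
define smooth arcs on $S$ containing $Z_1$ and $Z_2$. The function $u_j$ cuts out
$\xi$ on each $Z_l$ with $l\neq j$. Considering the multiples of $1$, $u_1$ and
$u_1u_2$, we see that $Z_1\cup Z_2\cup Z_3$ has length at least
$c_i+(c_i-e_i)+(c_i-2e_i)$ at $p_i$. Its total length is at most $33\leq d+1$. So
it imposes at least $33-3\rho$ conditions on $V$.

We count the parameters of $A_1$, $P$, $A_2$, $A_3$ and $F$ in this order. Lemma
\ref{lem:spread} gives
\begin{equation}\label{eq:cubic}
3\leq12+r+2(12-2\rho)-(33-3\rho)=3+r-\rho .
\end{equation}
Thus all $e_i=1$, and $r\leq5$. Then $c_i\geq2$ for some $i$. The tangent lines of
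$A_1$ and $A_2$ at $p_i$ are distinct and span the tangent plane of $S$, which
contains the tangent line of $A_3$. This is a further condition on $A_3$. Indeed,
$\NN_A(-\xi)$ is globally generated, so the tangent direction at $p_i$ is a
submersion on the family of twisted cubics through $P$. The right side of
\eqref{eq:cubic} can therefore be lowered by one, a contradiction.
\end{proof}

\begin{lemma}\label{lem:quartic}
The case $(a,p_a,c)=(4,1,16)$ does not occur.
\end{lemma}

\begin{proof}
Here $A$ is the base locus of a pencil of quadrics, $\omega_A\simeq\OO_A$, and $A$
has at worst one node or cusp. Put $\epsilon=1$ if $A$ is singular at a point of
$P$, and $\epsilon=0$ otherwise. Take two very general members $A_1,A_2$. The
scheme $\xi=A_1\cap A_2$ contains $P$. It lies in a quadric section of $A_1$, so
its length $\rho$ is at most $8$.

The curve $A_1$ depends on at most $16-\epsilon$ parameters. Suppose that
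$\rho\leq7$. The Hilbert scheme of $\rho$ points of $A_1$ is irreducible of
dimension $\rho$ \cite{AIK}, so $\xi$ depends on at most $\rho-\epsilon$
parameters. By duality $H^1(A_1,I_\xi(2))=0$. Thus the quadrics containing $\xi$
form a vector space of dimension $10-\rho$, and $A_2$ depends on at most
$16-2\rho$ parameters. Suppose next that $\rho=8$. Then $\xi\in|\OO_{A_1}(2)|$
depends on at most $7-\epsilon$ parameters, and $A_2$ on at most $2$. In both
cases, $(A_1,A_2)$ depends on at most $33-\rho-2\epsilon$ parameters.

Given this pair, there are finitely many choices of $P$, and $(Z_1,Z_2)$ depends
on at most $2\epsilon$ parameters. The length of $Z_1\cup Z_2$ lies between
$32-\rho$ and $32$. Lemma \ref{lem:spread} now gives
$2\leq(33-\rho)-(32-\rho)=1$, a contradiction.
\end{proof}

Lemma \ref{lem:fixed-plane}, Proposition \ref{prop:moving-plane} and Lemmas
\ref{lem:space}--\ref{lem:quartic} together prove the following theorem.

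\begin{theorem}\label{thm:contact}
An osculating family of degree $a$ and contact $c\leq a(d-a)$ satisfies
$c\leq\beta(a)$. If its members do not all lie in one plane, then
$c\leq\gamma(a)$.
\end{theorem}

\section{Degrees of rational functions and gonalities}\label{sec:main}

In this section $n=kd-c$ is written as in \eqref{eq:nkc}. Each construction is
carried out for one value of $n$ and a very general $S$. Since there are
countably many values, a very general $S$ works for all of them.

\subsection{Restrictions on the degree}

\begin{proposition}\label{prop:necessary}
If a curve $C\subset S$ carries a rational function of degree $n$, then
$c\leq\beta(k)$. If $C$ is not a plane section, then $c\leq\gamma(k)$.
\end{proposition}

\begin{proof}
We may assume that $c\geq N_k+1$. Then Proposition \ref{prop:family} gives
$n=ead-ec_0$ with $ea\leq k+1$. As $n>(k-1)d$, we have $ea\in\{k,k+1\}$. By
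Theorem \ref{thm:contact} and \eqref{eq:super},
$$
c=ec_0-(ea-k)d\leq\beta(ea)-(ea-k)d\leq\beta(k).
$$
The last step uses $\beta(k+1)-\beta(k)\leq2k+3<d$. If $C$ is not a plane section,
the members of the family do not lie in one plane, because they pass through
varying points of $C$. The same computation then applies with $\gamma$ in place of
$\beta$.
\end{proof}

\subsection{Curves of prescribed gonality}
We recognize the gonality by the following classical criterion.

\begin{lemma}\label{lem:CS}
Let $f:D\to\PP^1$ have degree $n$ and primitive monodromy group. If the genus of
$D$ exceeds $(n-1)^2$, then $D$ has gonality $n$.
\end{lemma}

\begin{proof}
A nonconstant function $f'$ of degree $n'<n$ does not lie in $\CC(f)$. By
primitivity, $(f,f')$ maps $D$ birationally to a curve in $\PP^1\times\PP^1$. So
the genus is at most $(n-1)(n'-1)$.
\end{proof}

\begin{lemma}\label{lem:rational-base}
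Let $R$ be a smooth rational variety of dimension $r\geq2$, and let $n\geq2$.
Suppose that $\Sigma\subset R\times S$ is irreducible, dominates $S$, and is finite
\'etale of degree $n$ over $R$ with primitive monodromy group. Then some curve on
$S$ has gonality $n$.
\end{lemma}

\begin{proof}
We may assume that $R$ is open in $\mathbb A^r$. Since $\mathbb A^r$ is simply
connected, its normalization in $\CC(\Sigma)$ is branched over a nonempty
hypersurface $\Delta$. Apply a general linear map and then an automorphism
$u_2\mapsto u_2+u_1^M$. This makes $\deg\Delta$ as large as we wish. For a general
line $\ell\subset\mathbb A^r$, the curve $\Sigma_\ell$ over $\ell$ has the same
monodromy group, by Zariski's theorem on fundamental groups. It has at least
$\deg\Delta$ branch points. So it has gonality $n$, by the Riemann--Hurwitz formula
and Lemma \ref{lem:CS}.

Let $U\subset S$ be a dense open set over which the fibers of $\Sigma$ have
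dimension $r-2$. The triples $(u,u',x)$ with $u\neq u'$, $x\in U$ and
$(u,x),(u',x)\in\Sigma$ form a set of dimension at most $2r-2$. This is the
dimension of the space of lines. Hence only finitely many of the triples have
$u,u'\in\ell$. As $\Sigma_\ell$ meets the preimage of $U$, it maps birationally to
a curve on $S$.
\end{proof}

We use two standard facts about monodromy. First, the divisors of a very ample
linear system of degree $n$ on a smooth curve have monodromy group
$\mathfrak S_n$ \cite[Chapter III, \S1]{ACGH}. Second, suppose that the base of a
covering maps to another variety with irreducible general fiber. Then the
monodromy group over a general fiber is a normal subgroup of the whole monodromy
group. For $n\geq5$, a nontrivial normal subgroup of $\mathfrak S_n$ is primitive.

\begin{proposition}\label{prop:ordinary}
If $c\leq N_k$, then some curve on $S$ has gonality $n$.
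\end{proposition}

\begin{proof}
A tangent plane section has gonality at most $d-2$, by projection from the point
of tangency. Equality holds by Proposition \ref{prop:necessary}. So we may assume
that $(k,c)\neq(1,2)$.

Fix $p\in\PP^3$, and let $V_p\subset V$ consist of the forms vanishing at $p$. After
a projective transformation, $F$ is very general in $V_p$. Consider the pairs
$(\Pi,A)$, where $\Pi$ is a plane through $p$ and $A\subset\Pi$ is a smooth curve
of degree $k$. We require that $p\in A$ if $c>0$, and that $p\notin A$ if $c=0$. Let
$I$ be the variety of triples $(G,\Pi,A)$ such that $G\in V_p$ and $G|_A$ vanishes on
the divisor $cp$. It is a vector bundle over the space of pairs, hence irreducible.

For a fixed pair, the forms $G$ include all products of $\max(c,1)$ linear forms
vanishing at $p$ with a form of the remaining degree, which is positive. So the
residual divisors $\{G|_A=0\}-cp$ form a very ample linear system of degree $n$.
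They define a covering of an open subset of $I$ with monodromy group
$\mathfrak S_n$.

At a general point $q$ of a smooth plane curve $A$ of degree $k$, the sections of
$\OO_A(k)$ have vanishing orders $0,\dots,N_k-1$. So they surject onto $\OO_{cq}$.
It follows that a general $(c-1)$-jet of a plane arc lies on a smooth curve of
degree $k$. Hence $I$ dominates $V_p$. Its fiber $R$ over $F$ is birational to a
projective bundle over the net of planes through $p$. So $R$ is rational of
dimension $2+N_k-c\geq2$. It depends only on the $(c-1)$-jet of $S$ at $p$.

We claim that the curves parametrized by $R$ sweep out $\PP^3$. If $c<N_k$, they
fill a general plane through $p$. Let $c=N_k$, so that $k\geq2$, and suppose that
they sweep out a surface $T$. It is not a cone with vertex $p$. By Bertini's
theorem, its section by a general plane through $p$ is integral, and hence equals
$A$. Thus $T$ has degree $k$, is smooth at $p$, and has the same $(N_k-1)$-jet as
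$S$. Such jets depend on $\binom{N_k+1}2-1$ parameters, and
$\binom{N_k+1}2>\binom{k+3}3$. This is impossible for general $F$, and the claim
follows.

Let $Y\to R$ be the universal curve, and let $\Sigma\subset Y$ be the family of
residual divisors of $F$. The map $Y\to\PP^3$ is a submersion at all but finitely
many points of a general $A$. The residual divisor avoids these points, because $F$
can be varied, with its jet fixed, in a system with no base point other than $p$.
So, after shrinking $R$, every component of $\Sigma$ dominates $S$. Since $S$ is not
unirational, the monodromy group of $\Sigma\to R$ is nontrivial. It is normal in
$\mathfrak S_n$, hence primitive, and Lemma \ref{lem:rational-base} applies.
\end{proof}

\subsection{The extremal gonalities}
In the remaining constructions, a configuration on a surface is described by
finitely many local equations. We give one form in $V$ and one solution at which the
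differential of the equations with respect to the configuration is surjective. By
the implicit function theorem, all nearby forms then have a nearby solution, and
open conditions are preserved. The forms that have such a solution make up a
constructible set, so they include a general form.

\begin{proposition}\label{prop:reiss}
If $k\geq4$ and $c=N_k+1$, then some curve on $S$ has gonality $n$.
\end{proposition}

\begin{proof}
Put $(c_1,\dots,c_k)=(3,3,4,5,\dots,k+1)$, so that $\sum c_i=c$. We first find a
smooth surface $T$ of degree $k$ containing no line, and a line $\Lambda$ meeting $T$
transversally at $p_1,\dots,p_k$, such that $S\cap T$ has multiplicity at least
$c_i$ at $p_i$.

Start with a general $T=\{\Phi=0\}$ and a general $\Lambda$. Choose affine
coordinates with $\Lambda=\{y=z=0\}$ and $p_i=(x_i,0,0)$. Near $p_i$, the surface $T$
is a graph $x=\tau_i(y,z)$. Let $\mm=(y,z)$. Choose a surface of degree $d$ that is
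given near $p_i$ by $x=\tau_i+f_i$, where $f_i\in\mm^{c_i}$ and
$$
f_1\equiv y^3+z^3,\qquad f_2\equiv y^2z\pmod{\mm^4}.
$$
This prescribes the equation on fat points whose multiplicities have sum
$c+2\leq d+1$, which is possible. The equations of the configuration say that the
difference of the two graphs vanishes to order $c_i$ at the $i$-th point of
$\Lambda\cap T$.

Deform $\Phi$ to $\Phi+\varepsilon\Psi$, and deform $\Lambda$ to
$(y,z)=\varepsilon v(x)$ with $v$ affine linear. The differential of the equations is
$$
(\Psi,v)\longmapsto\bigl((\Psi/\Phi_x)|_T+\partial_{v(x_i)}f_i\bigr)_i
\in\bigoplus_i\CC[[y,z]]/\mm^{c_i}.
$$
We check surjectivity degree by degree in $y,z$. In degree $j\leq k$, take for $\Psi$
a form of degree $j$ in $y,z$ whose coefficients are polynomials of degree at most
$k-j$ in $x$. In this way we can prescribe the terms of degree $j$ at any $k+1-j$ of
the points. The number of indices with $c_i>j$ is $k$ if $j\leq2$, and $k+1-j$ if
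$j\geq3$. So only the degree $j=2$ is not covered. There the cokernel is the space of
binary quadratic forms, by a map $(q_i)\mapsto\sum\lambda_iq_i$ with all
$\lambda_i\neq0$. This is the classical Reiss relation \cite[Chapter 5]{GH}. The terms
$\partial_{v(x_i)}f_i$ lie in $\mm^2$, and in $\mm^3$ for $i\geq3$. The vectors
$v(x_1)$ and $v(x_2)$ are arbitrary, and the partial derivatives of $y^3+z^3$ and
$y^2z$ span all quadratic forms. So the differential is surjective, and $T$ and
$\Lambda$ exist for $S$.

The curve $C=S\cap T$ is integral and is not a plane section. The projection from
$\Lambda$ shows that its gonality $n'$ is at most $n$. Apply Proposition
\ref{prop:family} to a function of degree $n'$. A general member $A$ of the resulting
family meets $T$ in at least $a(d-k-3)>ak$ points. So $A$ lies on $T$ and moves in it.
By adjunction,
$$
(k-4)a\leq2p_a(A)-2\leq a(a-3).
$$
Hence $a\geq k-1$. If $a=k-1$, then $A$ is a plane curve, and its residual in a plane
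section of $T$ is a line. This is excluded. Therefore $a\in\{k,k+1\}$ and $e=1$.
Theorem \ref{thm:contact} gives $n'\geq ad-\gamma(a)\geq kd-\gamma(k)=n$.
\end{proof}

\begin{proposition}\label{prop:conics}
Some curve on $S$ has gonality $2d-6$.
\end{proposition}

\begin{proof}
Consider the surfaces of degree $d$ that are given near the origin $p$ by
\begin{equation}\label{eq:quadratic-point}
z=xy+f_4(x,y)+f_5(x,y)+\cdots,
\end{equation}
with $f_j$ homogeneous of degree $j$. They meet the smooth quadric $z=xy$ in a curve
with a fourfold point. Deformations of the quadric contribute all monomials $x^iy^j$
with $i,j\leq2$ to $\CC[[x,y]]/(x,y)^4$. Motions of the point contribute the partial
derivatives of $f_4$, which for general $f_4$ account for the missing monomials $x^3$
and $y^3$. So a general surface has such a quadric. After a projective transformation,
we may assume that $S$ is very general among the surfaces \eqref{eq:quadratic-point}.

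Put $j_4=x\,\partial_xf_4-2f_4$. For $b=(\lambda:\mu)\in\PP^1$, define $A_b$ by
\begin{equation}\label{eq:conics}
j_4(\lambda,\mu)(\mu x-\lambda y)+f_5(\lambda,\mu)z=0,\qquad
\lambda^2\mu^2(z-xy)=f_4(\lambda,\mu)z^2 .
\end{equation}
The forms $f_4$ and $j_4$ are prime to $xy$, and $j_4$ is prime to $f_5$. If
$\lambda\mu\neq0$, the quadric in \eqref{eq:conics} is smooth. If $\lambda\mu=0$, it is
$z^2=0$, and the plane is not $z=0$. So every $A_b$ is a conic, and a general one is
smooth.

Let $b$ be general, and put $\kappa=f_4(\lambda,\mu)/\lambda^2\mu^2$. On $S$ we have
$z-xy-\kappa z^2\equiv f_4-\kappa x^2y^2+f_5$ modulo terms of degree six. Write
$f_4-\kappa x^2y^2=(\mu x-\lambda y)g_3$. Differentiation in $x$ gives
$\lambda\mu\,g_3(\lambda,\mu)=j_4(\lambda,\mu)$. The section of $S$ by the plane in
\eqref{eq:conics} has a parametrization with
$$
(x,y)=u(\lambda,\mu)+O(u^2),\qquad
\mu x-\lambda y=-\frac{f_5(\lambda,\mu)}{j_4(\lambda,\mu)}\lambda\mu u^2+O(u^3).
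$$
Along it, the terms of order five in $(\mu x-\lambda y)g_3+f_5$ cancel. Hence
$(A_b\cdot S)_p\geq6$.

The conics do not change if we add to $F$ a form that vanishes to order six at $p$.
As in Proposition \ref{prop:ordinary}, the resulting forms cut out on a general $A_b$,
residually to $6p$, a very ample system of degree $n=2d-6$. Let
$D\subset\PP^1\times S$ be the curve traced by the residual divisors of $F$. It is
reduced, and its monodromy group over $\PP^1$ is normal in $\mathfrak S_n$.

The equations \eqref{eq:conics} define a complete intersection of bidegrees $(5,1)$ and
$(4,2)$ in $\PP^1\times\PP^3$. On it, the hyperplane class $H$ of $\PP^3$ satisfies
$H^2=14$. The preimage of $S$ consists of $D$ and a multiple of $\PP^1\times\{p\}$,
because $S$ contains no line or conic. So $H\cdot D=14d$. By Lemma
\ref{lem:canonical}, $S$ contains no rational curve. Thus the monodromy group is
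nontrivial, hence primitive, and $D$ is irreducible. The same lemma shows that the genus
of $D$ is greater than $7d(d-5)>(n-1)^2$. By Lemma \ref{lem:CS}, $D$ has gonality $n$.

Finally, the value of $\kappa$ at a general $b$ equals the value of $(z-xy)/z^2$ at any
point of $A_b\setminus\{p\}$. So only finitely many other conics meet
$A_b\setminus\{p\}$, each in a finite set. A general $F$ with the given $f_4$ and $f_5$
does not vanish on these sets. Therefore $D$ maps birationally to a curve on $S$.
\end{proof}

\subsection{Pencils on plane sections}

\begin{proposition}\label{prop:trinodal}
If $k\geq2$ and $N_k+1\leq c\leq k^2+3$, then some plane section of $S$ carries a
rational function of degree $n$.
\end{proposition}

\begin{proof}
We look for a plane and a pencil of curves of degree $k$ in it, with $k^2$ distinct base
points. Exactly $c-3$ of these points should lie on the plane section. Three of them
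should be nodes of the section, and the others smooth points. The pencil then defines a
function of degree $kd-c$.

Start with the plane $z=0$ and the pencil spanned by $P_1=\prod_{i=0}^{k-1}(x-i)$ and
$P_2=\prod_{j=0}^{k-1}(y-j)$. Its base locus $\Theta$ is the union of
$$
\Theta_1=\{(i,j)\in\Theta:i+j\leq k\},\qquad
\Theta_2=\{(i,j)\in\Theta:i+j\geq k-2\}.
$$
By Newton interpolation, $\Theta_1$ imposes independent conditions on polynomials of
degree at most $k$. By symmetry, so does $\Theta_2$. The points $(k-1,0)$, $(k-2,0)$ and
$(k-2,1)$ lie in both sets and are not collinear. They will be the nodes. Choose a
subset $\Theta'\subset\Theta$ of size $c-3$ containing them.

Choose a polynomial $F_0(x,y)$ that vanishes on $\Theta'$ and at no other point of
$\Theta$, and that has nondegenerate critical points at the three nodes. At the other
points of $\Theta'$ we require $dF_0=dx$ if the point is in $\Theta_1$, and $dF_0=dy$
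otherwise. Hermite interpolation in each variable gives such a polynomial of degree at
most $2k+1$ in each of $x$ and $y$. By \eqref{eq:range}, $F_0+z$ defines an element of
$V$.

The equations say that the restriction of this form to the plane vanishes on $\Theta'$
and is critical at the nodes. Moving the plane changes the values at the three nodes
arbitrarily. Deforming $P_1$ changes the $x$-coordinates of the points of $\Theta_1$
arbitrarily, and to first order it changes no $y$-coordinate. Deforming $P_2$ does the
same for the $y$-coordinates on $\Theta_2$. These two deformations change the values at
the smooth points and the gradients at the nodes arbitrarily, and they do not change the
values at the nodes to first order. So the differential is surjective.
\end{proof}

\subsection{The sets of degrees and gonalities}

\begin{theorem}\label{thm:degrees}
Let $S\subset\PP^3$ be very general of degree $d\geq32$. Some curve on $S$ carries a
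rational function of degree $n=kd-c$ if and only if $n\geq d-2$ and $c\leq k^2+3$.
\end{theorem}

\begin{proof}
The two conditions together say that $c\leq\beta(k)$. They are necessary by Proposition
\ref{prop:necessary}. They are sufficient by Proposition \ref{prop:ordinary} if
$c\leq N_k$, and by Proposition \ref{prop:trinodal} otherwise.
\end{proof}

\begin{theorem}\label{thm:gonalities}
Let $S\subset\PP^3$ be very general of degree $d\geq32$. If a curve on $S$ has gonality
$n=kd-c$, then $n\geq d-2$ and $c\leq\binom{k+2}2$. Conversely, every $n\neq3d-10$ that
satisfies these conditions is the gonality of a curve on $S$.
\end{theorem}

\begin{proof}
The two conditions together say that $c\leq\gamma(k)$. For a curve that is not a plane
section, this is Proposition \ref{prop:necessary}. A plane section has gonality less than
$d$. So $k=1$, and the same proposition gives $c\leq\beta(1)=\gamma(1)$.

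Conversely, Proposition \ref{prop:ordinary} covers $c\leq N_k$. The case $c=N_k+1$ is
Proposition \ref{prop:conics} for $k=2$ and Proposition \ref{prop:reiss} for $k\geq4$.
For $k=3$ it is the excluded value.
\end{proof}

\begin{remark}\label{rem:open}
For $k=3$, the construction in Proposition \ref{prop:reiss} gives a function of degree
$3d-10$ on the intersection of $S$ with a smooth cubic surface. The cubic contains lines,
and the residual pencils of conics give functions of degree at most $2d$. By Proposition
\ref{prop:family} and Theorem \ref{thm:contact}, a curve of gonality $3d-10$ would have to
come from an osculating family of plane or twisted cubics with contact $10$ and rational
base. We do not know whether a suitable family exists.
\end{remark}

\begin{corollary}\label{cor:gaps}
Let $S\subset\PP^3$ be very general of degree $d\geq32$, and let $k_0$ be the largest
integer with $N_{k_0}+2<d$. The largest integer that is not the gonality of a curve on $S$
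is
$$
k_0d-N_{k_0}-2=\sqrt2\,d^{3/2}+O(d).
$$
The number of positive integers that are not gonalities is
$\frac{2\sqrt2}3d^{3/2}+O(d)$.
\end{corollary}

\begin{proof}
Apart from $d-3$ and possibly $3d-10$, the missing integers are the $kd-c$ with
$N_k+2\leq c<d$. Since $k_0\geq6$, the largest one is as stated. Their number is
$\sum_{k=1}^{k_0}(d-2-N_k)+O(1)$, and $k_0=\sqrt{2d}+O(1)$.
\end{proof}

\end{document}
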